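\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cont}{\mathfrak{c}}

\title[Large SAU spaces without weak P-points]
{Large strongly anti-Urysohn spaces without weak P-points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A {\em strongly anti-Urysohn} (SAU) space is a Hausdorff space with more than one
non-isolated point that contains no two disjoint infinite closed sets. Juh\'asz, Shelah,
Soukup and Szentmikl\'ossy proved that there is a locally countable SAU space of every
infinite cardinality $\kappa=\kappa^\omega\le 2^\cont$, using Kunen's theorem that
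$\omega^*$ has $2^\cont$ weak P-points. We give a short, self-contained proof in which
Kunen's theorem is replaced by a count of finite sets. It uses neither ultrafilters nor
transfinite recursion. The same proof shows that the space can be chosen to have no
isolated points.
\end{abstract}

\maketitle

\section{Introduction}

Following Juh\'asz, Soukup and Szentmikl\'ossy \cite{JSSz}, we call a Hausdorff space
{\em strongly anti-Urysohn} (SAU) if more than one of its points is non-isolated and no two
of its infinite closed sets are disjoint. A space is {\em crowded} if it has no isolated
points, and {\em locally countable} if it is covered by countable open sets.

The SAU spaces of \cite{JSSz} were only consistent examples, and none had more than
$\cont$ points. Juh\'asz, Shelah, Soukup and Szentmikl\'ossy \cite[Theorem 2.7]{JShSSz}
then showed in ZFC that for each infinite $\kappa=\kappa^\omega\le 2^\cont$ there is a
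locally countable SAU space of size $\kappa$. Their spaces are scattered. From the one of
size $2^\cont$, Dow and Juh\'asz \cite[Section 4]{DJ} derived a crowded SAU space. All its
non-empty open sets have size $2^\cont$, so it is not locally countable.

The proof in \cite{JShSSz}, which is the only earlier one known to us, has two parts.
\begin{enumerate}
\item Filters attached to the points define a topology, and this topology is Hausdorff
provided that any countably many of the filters have pairwise disjoint members.

\smallskip

\item Such filters can be found on prescribed countable sets.
\end{enumerate}
Part (1) is easy, and we keep it. The difficulty lies in part (2). There the filters are
obtained from weak P-points, selected by a recursion of length $\kappa$. This requires
Kunen's theorem \cite{K} that there are $2^\cont$ weak P-points in $\omega^*$, whose proof
in turn needs an independent linked family and a delicate recursion of length $\cont$.

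We shall prove (2) directly. A weak P-point is separated from {\em every} countable set of
other free ultrafilters, whereas our filters only have to be separated from {\em each
other}. We may therefore choose the disjoint sets first, for every countable set of indices,
and let them generate the filters. All that has to be checked is that the finite
intersections are infinite, and this comes down to the fact that $n!$ is much larger than
$\sum_{m<n}m!$.

The simplest form of the construction gives spaces that are both locally countable and
crowded. Such spaces were obtained in \cite{JSSz} and \cite{JShSSz} from extra hypotheses or
by forcing.

\section{An elementary construction of large SAU spaces}

This section contains the whole proof, which relies on none of the results quoted above.
By a {\em free filter} on an infinite set $A$ we mean a proper filter containing all cofinite
subsets of $A$. Thus its members are infinite.

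We begin with the topological part. Definition \ref{df:top} and Lemma \ref{lm:T2} are
adapted from \cite[2.2 and 2.4]{JShSSz}; we omit the requirement that the filters at a point
live on earlier points.

\begin{definition}\label{df:top}
Let $Y\subset X$, and for $x\in Y$ and $e<2$ let $F_{x,e}$ be a free filter on a set
$A_{x,e}\in[X]^\omega$. In the topology {\em induced} on $X$ by these filters, a set
$G\subset X$ is open iff
$$G\cap A_{x,e}\in F_{x,e}\quad\text{for all $x\in G\cap Y$ and $e<2$.}$$
\end{definition}

This is a topology because filters are closed under supersets and finite intersections.
Every neighborhood of a point $x\in Y$ meets both $A_{x,0}$ and $A_{x,1}$ in an infinite set,
so $x$ is an accumulation point of both.

The following term is due to Hajnal and Juh\'asz \cite{HJ}.

\begin{definition}
Filters $F_j$ $(j\in J)$ are {\em disjointly representable} if one can choose $D_j\in F_j$
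so that sets with different indices are disjoint.
\end{definition}

\begin{lemma}\label{lm:T2}
The induced topology is locally countable. If the filters $F_j$ $(j\in J)$ are disjointly
representable for every countable $J\subset Y\times 2$, then it is also Hausdorff.
\end{lemma}

\begin{proof}
Closing a finite set under the operation $z\mapsto A_{z,0}\cup A_{z,1}$ $(z\in Y)$ produces
a countable open set. This proves the first claim.

Given $x\ne y$, take a countable open set $W$ containing both, and pairwise disjoint sets
$D_{z,e}\in F_{z,e}$ for $z\in W\cap Y$ and $e<2$. As the filters are free, we may assume that
$D_{z,e}\subset W\setminus\{x,y\}$. For $S\subset W$ put
$$D(S)=\bigcup\{D_{z,e}: z\in S\cap Y,\ e<2\},$$
and note that $D$ takes disjoint sets to disjoint sets. Let $U_0=V_0=\emptyset$ and
$$U_{n+1}=\{x\}\cup D(U_n),\qquad V_{n+1}=\{y\}\cup D(V_n).$$
By induction, both sequences increase and $U_n\cap V_n=\emptyset$. Hence
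$U=\bigcup_n U_n$ and $V=\bigcup_n V_n$ are disjoint sets with $x\in U$ and $y\in V$. They are
open because $D(U)\subset U$ and $D(V)\subset V$.
\end{proof}

We turn to the filters. Their construction uses the classical fact that a product of
$\cont$ countable discrete spaces is separable (Hewitt, Marczewski and Pondiczery, see
\cite[2.3.15]{E}). We include its usual proof.

\begin{proposition}\label{pr:HMP}
Let $T$ be a family of at most $\cont$ non-empty countable sets. There are choice functions
$d_n$ $(n<\omega)$ on $T$ such that each choice function on a finite subfamily of $T$ is
extended by $d_n$ for infinitely many $n$.
\end{proposition}

\begin{proof}
For $t\in T$ fix distinct reals $r_t$ and surjections $g_t:\omega\to t$. There are countably
many step functions $\mathbb{R}\to\omega$ with finitely many break points, all of them
rational. List them as $s_n$ $(n<\omega)$, each one infinitely often. Such a function can take
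prescribed values at any finitely many reals, so $d_n(t)=g_t(s_n(r_t))$ works.
\end{proof}

For each countable set $J$ of indices, we are going to let the members of $J$ take turns in
claiming finitely many points. The next lemma says whose turn it is at time $n$. Its proof
codes $J$ by a countable trace, a device familiar from the theorem of Engelking and
Kar\l owicz \cite{EK}.

\begin{lemma}\label{lm:turns}
Let $|I|\le 2^\cont$. To each non-empty countable $J\subset I$ one can assign a map
$f_J:\omega\to J$ so that whenever $i\in J_1\cap\dots\cap J_k$, there are infinitely many $n$
with
\begin{equation}\label{eq:turn}
f_{J_1}(n)=\dots=f_{J_k}(n)=i.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $I$ consists of functions from $\cont$ to $2$. For each $J$ choose a
countable $C_J\subset\cont$ on which the members of $J$ have distinct restrictions, and put
$$t_J=\{j\upharpoonright C_J: j\in J\}.$$
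Each $t_J$ is a countable set of countable subsets of $\cont\times2$, so the family $T$ of all
the $t_J$ has size at most $\cont^\omega=\cont$. Apply Proposition \ref{pr:HMP} to $T$, and let
$f_J(n)$ be the unique member of $J$ that extends $d_n(t_J)$.

Now \eqref{eq:turn} says that $d_n(t_{J_l})=i\upharpoonright C_{J_l}$ for $1\le l\le k$. These
requirements are compatible, since $t_J=t_{J'}$ implies $C_J=C_{J'}$. So they are met for
infinitely many $n$.
\end{proof}

The following result takes the place of Kunen's theorem. The sets $A_i$ in it may overlap
arbitrarily and need not be distinct.

\begin{theorem}\label{tm:filters}
Let $A_i$ $(i\in I)$ be infinite sets, where $|I|\le 2^\cont$. Then there are free filters
$F_i$ on $A_i$ such that the filters $F_j$ $(j\in J)$ are disjointly representable for every
countable $J\subset I$.
\end{theorem}

\begin{proof}
Take the maps $f_J$ of Lemma \ref{lm:turns}, and for $i\in I$ and $n<\omega$ fix a set
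$B(i,n)\subset A_i$ of size $n!$. Given $J$, at time $n$ the index $i=f_J(n)$ claims all points
of $B(i,n)$ that are still unclaimed. Formally, for $n<\omega$ and $i\in J$ we put
\begin{align*}
E(J,n)&=\bigcup\{B(f_J(m),m): m<n\},\\
D(J,i)&=\bigcup\{B(i,n)\setminus E(J,n): f_J(n)=i\}.
\end{align*}
For fixed $J$ no point is claimed twice, so the sets $D(J,i)\subset A_i$ $(i\in J)$ are pairwise
disjoint. Also, for $n\ge2$,
$$|E(J,n)|\le\sum_{m<n}m!\le (n-1)!+(n-1)\cdot(n-2)!=2\,(n-1)!.$$

Suppose that $i\in J_1\cap\dots\cap J_k$. If $n\ge 2$ satisfies \eqref{eq:turn}, then
$$\bigcap_{l=1}^k D(J_l,i)\ \supset\ B(i,n)\setminus\bigcup_{l=1}^k E(J_l,n),$$
and the set on the right has at least $(n-2k)\,(n-1)!$ elements. There are arbitrarily large
such $n$, so the set on the left is infinite.

Consequently, for each $i$ the sets $D(J,i)$ with $i\in J$, together with the cofinite subsets
of $A_i$, generate a free filter $F_i$ on $A_i$. The sets $D(J,j)$ $(j\in J)$ are the required
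disjoint representatives.
\end{proof}

The theorem of Juh\'asz, Shelah, Soukup and Szentmikl\'ossy follows at once, and with a
crowded space.

\begin{theorem}\label{tm:SAU}
For every infinite cardinal $\kappa$ with $\kappa=\kappa^\omega\le 2^\cont$ there is a crowded,
locally countable SAU space of cardinality $\kappa$.
\end{theorem}

\begin{proof}
As $\kappa^\omega=\kappa$, we can list all pairs of countably infinite subsets of $\kappa$ as
$\langle A_{\alpha,0},A_{\alpha,1}\rangle$ $(\alpha<\kappa)$. Apply Theorem \ref{tm:filters} with
$I=\kappa\times2$, and give $X=Y=\kappa$ the topology induced by the resulting filters. By
Lemma \ref{lm:T2} it is locally countable and Hausdorff.

Each $\alpha$ is an accumulation point of both $A_{\alpha,0}$ and $A_{\alpha,1}$; in particular,
no point is isolated. If $H_0$ and $H_1$ are infinite closed sets, then
$A_{\alpha,0}\subset H_0$ and $A_{\alpha,1}\subset H_1$ for some $\alpha$, and so
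$\alpha\in H_0\cap H_1$.
\end{proof}

The examples of \cite{JShSSz} are separable and right-separated, and these properties can
be had instead of crowdedness by changing the list. Take $Y=\kappa\setminus\omega$ and index
the pairs by $Y$ so that each occurs $\kappa$ times. Then replace the $\alpha$th pair by
$\langle\omega,\omega\rangle$ unless $A_{\alpha,0}\cup A_{\alpha,1}\subset\alpha$. Every pair
still occurs, because $\kappa^\omega=\kappa$ implies $\operatorname{cf}(\kappa)>\omega$. So the
proof above again gives a locally countable SAU space. Now all initial segments of $\kappa$
are open, and $\omega$ is dense because it contains the least element of each non-empty open
set.

Finally, each of the cardinals $\cont$, $\cont^+$ and $2^\cont$ satisfies
$\kappa=\kappa^\omega\le 2^\cont$. Thus the existence statements forced in
\cite[Section 3]{JShSSz} are theorems of ZFC.

\begin{corollary}
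There are crowded, locally countable SAU spaces of cardinalities $\cont$, $\cont^+$ and
$2^\cont$.
\end{corollary}

\end{document}
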